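\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LM}{\Lambda_{Mon}}
\newcommand{\grb}{Gr\"obner\ }

\begin{document}

\title[Quasi-hereditary and monomial algebras]
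{On quasi-hereditary algebras and their associated monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Schroll proved that a bound quiver algebra is quasi-hereditary
if an associated monomial algebra is. We turn this into a necessary and
sufficient criterion, valid for all bound quiver algebras, by means of
explicit orders on paths which need not be well-orders. For graded
algebras the usual admissible orders suffice. In general they do not,
even if the presentation may be changed. We also prove that deciding
quasi-heredity is NP-complete, already for Koszul algebras with radical
cube zero and for Koszul algebras of global dimension at most three.
\end{abstract}
\maketitle

\section{Introduction}

Quasi-hereditary algebras are the finite dimensional algebras whose
module categories are highest weight categories \cite{CPS}. They include
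Schur algebras, the algebras describing blocks of category $\mathcal O$,
and all algebras of global dimension at most two \cite{DR}; see \cite{X}
for a recent survey. Their definition asks for a chain of ideals, or
equivalently for a suitable ordering of the simple modules, and it is
natural to look for a way of reading this off from a quiver with
relations.

Let $\Lambda=KQ/I$ with $I$ admissible. An admissible order on the paths
of $Q$ determines a monomial algebra $\LM$, whose relations are the
leading paths of the elements of $I$. Green and Schroll \cite{GS}
characterised the quasi-hereditary monomial algebras combinatorially, and
proved that $\Lambda$ is quasi-hereditary whenever $\LM$ is. Cipriani and
Woolf \cite{CW} derived the monomial criterion from a numerical
characterisation of highest weight categories, and observed that
$\Lambda$ can be quasi-hereditary while an associated monomial algebra is
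not. Rodriguez Rasmussen \cite{RR} showed that quasi-hereditary monomial
algebras have Reedy decompositions. Since $\LM$ depends on the order and
on the presentation, the question remains whether these can always be
chosen so that $\LM$ detects quasi-heredity.

In this paper we answer this question. To each ordering $\sigma$ of the
vertices we attach an order $\succ_\sigma$ on paths, independent of $I$,
and we show that $\Lambda$ is quasi-hereditary with respect to $\sigma$
\emph{if and only if} the corresponding monomial algebra is
(Theorem~\ref{thm-main}). The same holds for standardly stratified
algebras. In particular, every quasi-hereditary algebra $KQ/I$ has the
same quiver and the same decomposition numbers as a monomial one.

The order $\succ_\sigma$ is compatible with multiplication, but is in
general not a well-order. If $\Lambda$ is graded, it can be replaced by an
admissible order, so that the theorem of Green and Schroll has a converse
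in its original setting. This covers all quasi-hereditary algebras of
Loewy length at most three, and all those with at most two simple modules.
Both bounds are sharp: we construct quasi-hereditary algebras, one of Loewy
length four and one with three simple modules, for which no presentation
by an admissible ideal and no admissible order yields a quasi-hereditary
monomial algebra (Theorem~\ref{thm-adm}).

Our criterion involves a search over the orderings of the vertices. For
monomial algebras this search can be done greedily. We use the criterion
to show that for general algebras no efficient test exists unless
$\mathrm P=\mathrm{NP}$. Deciding quasi-heredity is NP-complete, even for
radical cube zero, and even for global dimension at most three
(Theorem~\ref{thm-np}). Again neither bound can be lowered.

The paper is organised as follows. Section 2 collects what we need about
heredity chains and orders on paths. The criterion is proved in Section 3.
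Section 4 deals with admissible orders, and Section 5 with complexity.

\section{Notation and known results}

Let $K$ be any field and $Q$ a finite quiver with $n$ vertices. We write
$\cB$ for the set of paths in $Q$, including the vertices, and $J$ for the
ideal of $KQ$ generated by the arrows. Paths are composed from left to
right. Two paths are \emph{parallel} if they have the same origin and the
same end. Unless stated otherwise, $\Lambda=KQ/I$ with $I$ admissible,
that is, $J^N\subseteq I\subseteq J^2$ for some $N$. The radical of
$\Lambda$ is $J(\Lambda)$, and modules are right modules.

\subsection{Heredity orderings}
An ideal $L$ of $\Lambda$ is a \emph{heredity ideal} if $L^2=L$,
$LJ(\Lambda)L=0$ and $L$ is a projective module. Let
$\sigma=(v_1,\dots,v_n)$ be an ordering of the vertices. We call $v_i$
\emph{earlier} than $v_j$ if $i<j$, and put
\[
e_0=0,\qquad e_i=v_1+\dots+v_i,\qquad
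\Lambda_i=\Lambda/\Lambda e_{i-1}\Lambda .
\]
We say that $\sigma$ is a \emph{heredity ordering} for $\Lambda$ if
$\Lambda_iv_i\Lambda_i$ is a heredity ideal of $\Lambda_i$ for all $i$.
Every heredity chain can be refined to one of length $n$ \cite{UY}, so
$\Lambda$ is \emph{quasi-hereditary} if and only if it has a heredity
ordering. The standard modules are then the $v_i\Lambda_i$, and the
costandard modules are the duals of the $\Lambda_iv_i$. We say that
$\sigma$ is a \emph{stratifying ordering} if each $\Lambda_iv_i\Lambda_i$
is a projective $\Lambda_i$-module, that is, if $\Lambda$ is standardly
stratified with respect to $\sigma$. Set
\[
l_i(\Lambda)=\dim \Lambda_iv_i,\qquad
r_i(\Lambda)=\dim v_i\Lambda_i,\qquad
m_i(\Lambda)=\dim \Lambda v_i/\Lambda e_iJ(\Lambda)v_i .
\]
Dimension counts of the following kind are well known. For heredity
orderings, see \cite[Theorem 1]{CW} and its proof.

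\begin{lemma}\label{lem-count}
We have $\dim\Lambda\le\sum_i m_ir_i\le\sum_i l_ir_i$. The ordering
$\sigma$ is stratifying if and only if $\dim\Lambda=\sum_i m_ir_i$, and it
is a heredity ordering if and only if $\dim\Lambda=\sum_i l_ir_i$.
\end{lemma}

\begin{proof}
Write $A=\Lambda_i$, $v=v_i$ and $L=AvA$. Then $L=Av+AvJ(A)$ and
$LJ(A)=AvJ(A)$. Hence the top of $L$ is $Av/AvJ(A)v$, a sum of $m_i$
copies of the simple module at $v$. So $(vA)^{m_i}$ is a projective cover
of $L$, and $\dim L\le m_ir_i$ with equality if and only if $L$ is
projective. Moreover $m_i\le l_i$, with equality if and only if
$vJ(A)v=0$, that is, $LJ(A)L=0$. Now sum over $i$.
\end{proof}

The proof also shows that if $AvA$ is a heredity ideal, then $vJ(A)v=0$
and multiplication $Av\otimes_KvA\to AvA$ is bijective.

\subsection{Orders on paths}
A total order $\succ$ on $\cB$ is \emph{multiplicative} if $p\succ q$
implies $pr\succ qr$ whenever both products are non-zero, and $rp\succ rq$
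whenever both products are non-zero. It is \emph{admissible} if in
addition it is a well-order and $p\succeq q$ for every subpath $q$ of $p$.
\grb basis theory for path algebras \cite{G} uses admissible orders. For
admissible ideals the two additional conditions are not needed, just as
for local orders in commutative algebra \cite{GP}. We give the short
argument.

Fix a multiplicative order. The \emph{tip} of a non-zero element of $KQ$
is the largest path occurring in it, and $\tip(U)$ is the set of tips of
the non-zero elements of $U\subseteq KQ$.

\begin{lemma}\label{lem-basis}
If $U$ is a subspace of $KQ$ containing $J^N$, then $\cB\setminus\tip(U)$
is a basis of $KQ/U$.
\end{lemma}

\begin{proof}
A non-zero combination of paths outside $\tip(U)$ has its tip outside
$\tip(U)$, so it is not in $U$. Paths of length at least $N$ lie in $U$. A
path in $\tip(U)$ of length less than $N$ is congruent modulo $U$ to a
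combination of smaller paths of length less than $N$. There are only
finitely many such paths, so $\cB\setminus\tip(U)$ spans by induction.
\end{proof}

If $x\in I$ has tip $p$ and $r,s$ are paths with $rps\neq0$, then $rxs$
has tip $rps$. Thus $I_{Mon}=\Span\tip(I)$ is an ideal, and it is
admissible. The \emph{associated monomial algebra} is $\LM=KQ/I_{Mon}$.
The paths in $\cN=\cB\setminus\tip(I)$ are called \emph{normal}; they form
a basis of both $\Lambda$ and $\LM$. We write $\cT$ for the set of
non-normal paths all of whose proper subpaths are normal. This is the
minimal set of paths generating $I_{Mon}$.

As in \cite{GS}, a vertex $v$ is \emph{properly internal} to a path $t$ if
$t=pvq$ for paths $p,q$ of positive length. The next result is
\cite[Theorem 3.10]{GS}, stated for a fixed ordering; see also
\cite[Section 6]{CW}.

\begin{proposition}\label{prop-mono}
The ordering $\sigma$ is a heredity ordering for $\LM$ if and only if
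there is no $t\in\cT$ whose earliest vertex is properly internal to $t$.
\end{proposition}

\begin{proof}
For $\LM$, the number $l_ir_i$ counts the pairs $(p,q)$ of normal paths
avoiding $v_1,\dots,v_{i-1}$ such that $p$ ends and $q$ starts at $v_i$.
Every normal path with earliest vertex $v_i$ is the product of such a
pair. By Lemma~\ref{lem-count}, $\sigma$ is a heredity ordering if and
only if all these products are normal and distinct.

A path $t$ as in the statement is a product which is not normal. Suppose
there is no such $t$. Then every product $pq$ is normal, because an
element of $\cT$ contained in $pq$ but in neither factor would have its
earliest vertex $v_i$ properly internal. If two pairs had the same
product, there would be a normal cycle of positive length at $v_i$
avoiding $v_1,\dots,v_{i-1}$. All its powers would be normal, which is
impossible.
\end{proof}

\section{A necessary and sufficient criterion}

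In this section we show that every heredity ordering of $\Lambda$ is a
heredity ordering of an associated monomial algebra. The order we use is
an analogue of the elimination orders of commutative algebra: a path is
small if it visits early vertices often.

\begin{definition}
Let $\sigma=(v_1,\dots,v_n)$, and fix any admissible order $>$ to break
ties. For $p\in\cB$ let $c_i(p)$ be the number of arrows of $p$ ending at
$v_i$, counted with multiplicity, and let $c(p)=(c_1(p),\dots,c_n(p))$.
We put $p\succ_\sigma q$ if $c(p)$ is lexicographically \emph{smaller}
than $c(q)$, or if $c(p)=c(q)$ and $p>q$.
\end{definition}

Since $c(pq)=c(p)+c(q)$, the order $\succ_\sigma$ is multiplicative.

\begin{theorem}\label{thm-main}
Let $\Lambda=KQ/I$ with $I$ admissible, and let $\sigma$ be an ordering of
the vertices. The following are equivalent.
\begin{enumerate}
\item $\sigma$ is a heredity ordering for $\Lambda$.
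\item For some multiplicative order, $\sigma$ is a heredity ordering for
$\LM$.
\item For the order $\succ_\sigma$, $\sigma$ is a heredity ordering for
$\LM$.
\item For the order $\succ_\sigma$, no $t\in\cT$ has its earliest vertex
properly internal to $t$.
\end{enumerate}
In particular, $\Lambda$ is quasi-hereditary if and only if $\LM$ is
quasi-hereditary for some multiplicative order. Conditions {\rm(1)--(3)}
remain equivalent if ``heredity'' is replaced by ``stratifying''.
\end{theorem}

For admissible orders, the implication $(2)\Rightarrow(1)$ is
\cite[Theorem 4.1]{GS}. We need two lemmas. For $\cP\subseteq\cB$ consider
the vector space
\[
\Lambda(\cP)=KQ/\big(I+\Span(\cB\setminus\cP)\big).
\]

\begin{lemma}\label{lem-compare}
For any multiplicative order, $\cN\cap\cP$ spans $\Lambda(\cP)$, so that
\[
\dim\Lambda(\cP)\le|\cN\cap\cP|=\dim\LM(\cP).
\]
Equality holds if $p\succ q$ for all parallel paths $p\in\cP$ and
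$q\notin\cP$.
\end{lemma}

\begin{proof}
Let $U=I+\Span(\cB\setminus\cP)$. Then $\tip(U)$ contains $\tip(I)$ and
$\cB\setminus\cP$, so the first claim follows from Lemma~\ref{lem-basis}.
For the second, suppose that a non-zero combination $x$ of paths in
$\cN\cap\cP$ lies in $U$, say $x-y\in I$ with
$y\in\Span(\cB\setminus\cP)$. After multiplying by vertices on both sides,
we may assume that all paths in $x$ and $y$ are parallel. Then
$\tip(x-y)=\tip(x)$ is normal, a contradiction.
\end{proof}

Let $\cA_i$ be the set of paths avoiding $v_1,\dots,v_{i-1}$. Let $\cL_i$
and $\cR_i$ consist of the paths in $\cA_i$ which end, respectively start,
at $v_i$. Let $\cM_i$ consist of the paths in $\cL_i$ which visit $v_i$
only once. Then $\Lambda(\cA_i)=\Lambda_i$, and
\[
\dim\Lambda(\cL_i)=l_i(\Lambda),\qquad
\dim\Lambda(\cR_i)=r_i(\Lambda),\qquad
\dim\Lambda(\cM_i)=m_i(\Lambda).
\]

\begin{lemma}\label{lem-elim}
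Let $\cP$ be one of $\cA_i,\cL_i,\cR_i,\cM_i$. If $p\in\cP$ and
$q\notin\cP$ are parallel, then $p\succ_\sigma q$.
\end{lemma}

\begin{proof}
We have $c_j(p)=0$ for $j<i$, and the common origin of $p$ and $q$ is not
among $v_1,\dots,v_{i-1}$. So if $q\notin\cA_i$, then $c_j(q)>0$ for some
$j<i$ and we are done. The only other possibility is that $\cP=\cM_i$ and
$q\in\cL_i$ visits $v_i$ more often than $p$ does. Then $c_j(q)=0$ for
$j<i$ and $c_i(q)>c_i(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-count} and \ref{lem-compare}, for every multiplicative
order we have
\begin{equation}\label{eq-chain}
\dim\LM=\dim\Lambda\le\sum_i l_i(\Lambda)r_i(\Lambda)
\le\sum_i l_i(\LM)r_i(\LM).
\end{equation}
If (2) holds, then the two ends are equal. Hence the first inequality is
an equality, which is (1). For the order $\succ_\sigma$, the second
inequality is always an equality, by Lemmas~\ref{lem-compare} and
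\ref{lem-elim}. Hence (1) implies (3). Clearly (3) implies (2), and (3) is
equivalent to (4) by Proposition~\ref{prop-mono}. For stratifying
orderings, replace $l_i$ by $m_i$ throughout.
\end{proof}

\begin{corollary}
Let $\sigma$ be a heredity ordering for $KQ/I$. Then over every field
there is a monomial algebra with quiver $Q$ and heredity ordering $\sigma$
whose indecomposable projective, standard and costandard modules have the
same dimension vectors as those of $KQ/I$.
\end{corollary}

\begin{proof}
Take the relations $\cT$ obtained from $\succ_\sigma$. By
Lemmas~\ref{lem-compare} and \ref{lem-elim}, the sets $\cN$,
$\cN\cap\cR_i$ and $\cN\cap\cL_i$ are bases of $\Lambda$, $v_i\Lambda_i$
and $\Lambda_iv_i$, and likewise for $\LM$. These sets of paths and
condition (4) depend only on $\cT$ and $\sigma$.
\end{proof}

\begin{example}
Let $Q$ have arrows $\alpha_i\colon v_i\to v_{i+1}$ and
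$\beta_i\colon v_{i+1}\to v_i$ for $i=1,2$, and let
$I=\langle\alpha_1\beta_1,\ \alpha_1\alpha_2,\ \beta_2\beta_1,\
\beta_1\alpha_1-\alpha_2\beta_2\rangle$. If the last relation has tip
$\beta_1\alpha_1$, then $\cT$ contains $\alpha_1\beta_1$,
$\beta_1\alpha_1$ and $\beta_2\alpha_2\beta_2$. Every vertex is properly
internal to one of these, so $\LM$ is not quasi-hereditary. For
$\sigma=(v_1,v_2,v_3)$ the order $\succ_\sigma$ selects the other term,
and $\cT=\{\alpha_1\beta_1,\alpha_1\alpha_2,\beta_2\beta_1,
\alpha_2\beta_2\}$ satisfies condition (4).
\end{example}

\section{Admissible orders}

In this section we determine to what extent $\succ_\sigma$ can be replaced
by an admissible order. A \emph{presentation} of $\Lambda$ is an
isomorphism $\Lambda\cong KQ'/I'$ with $I'$ admissible.

\begin{theorem}\label{thm-adm}
\leavevmode
\begin{enumerate}
\item Suppose that $I$ is homogeneous for a grading in which the arrows
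have positive integer degrees. Then $\Lambda=KQ/I$ is quasi-hereditary if
and only if $\LM$ is quasi-hereditary for some admissible order. This
equivalence holds in particular if $J(\Lambda)^3=0$, and if $n\le2$.
\item Over every field there are quasi-hereditary algebras $\Gamma$, with
$J(\Gamma)^4=0$, and $\Gamma'$, with three simple modules, whose
associated monomial algebras fail to be quasi-hereditary for every
presentation and every admissible order.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-adm}(1)]
Let $\succ_\sigma^{\rm gr}$ compare paths first by degree, larger degree
being larger, and then by $\succ_\sigma$. This order is multiplicative. It
is admissible because there are finitely many paths of each degree and
proper subpaths have smaller degree. For any order, the tip of an element
of $I$ is the tip of one of its homogeneous components, and these lie in
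$I$. So $\succ_\sigma^{\rm gr}$ and $\succ_\sigma$ give the same $\LM$,
and Theorem~\ref{thm-main} applies.

If $J^3\subseteq I\subseteq J^2$, then $I$ is homogeneous for the length
grading. If $n\le2$ and $\Lambda$ is quasi-hereditary, then $Q$ has no
loops and $v_1J(\Lambda)v_1=0$. Every path of length three then contains a
cycle of length two at $v_1$, so $J(\Lambda)^3=0$.
\end{proof}

For part (2) we use the following observation.

\begin{lemma}\label{lem-forced}
Suppose that $\sigma$ is the only heredity ordering for $\Lambda$, and
that $\LM$ is quasi-hereditary for a multiplicative order $\succ$. Let
$t\in\cA_i$ be a path which vanishes in $\Lambda_i$. Then $t$ is not
normal, and $t\succ p$ for every path $p$ occurring in the expansion of
$t$ in the basis $\cN$ of $\Lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-main}, $\sigma$ is a heredity ordering for $\LM$. So
equality holds in \eqref{eq-chain}, term by term in the second inequality.
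Therefore $\Lambda_i$ and $(\LM)_i$ have the same dimension
$\sum_{j\ge i}l_jr_j$, and by Lemma~\ref{lem-compare} the set
$\cN\cap\cA_i$ is a basis of $\Lambda_i$. Thus $t\notin\cN$. The
difference between $t$ and its expansion lies in $I$, so its tip is not
normal and must be $t$.
\end{proof}

Both algebras are built in the same way. Let $Z$ be a finite set of paths
which is closed under subpaths and contains all vertices and arrows. Let
$S$ be a linearly independent set, each element of which is a combination
of parallel paths of length at least two that are maximal in $Z$ for the
subpath relation. Multiplying an element of $S$ by an arrow gives an
element of $\Span(\cB\setminus Z)$. Hence $S$ and $\cB\setminus Z$ span an
admissible ideal. We denote the quotient by $\Lambda(Z,S)$; it has
dimension $|Z|-|S|$.

Recall also that complete sets of primitive orthogonal idempotents are
conjugate. So in any presentation of $KQ/I$ we may assume that the quiver
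is $Q$ and that the vertices are the given idempotents. The new arrows
from $v$ to $w$ are then elements of $vJ(\Lambda)w$ which form a basis
modulo $J(\Lambda)^2$. Rescaling an arrow does not change any tips.

\begin{proof}[Proof of Theorem~\ref{thm-adm}(2)]
\emph{The algebra $\Gamma$.} Take vertices $v_1,\dots,v_5$ and arrows
\begin{gather*}
a\colon v_4\to v_5,\qquad b_1,b_2\colon v_5\to v_4,\qquad
x\colon v_4\to v_3,\qquad y\colon v_3\to v_5,\\
u\colon v_4\to v_2,\qquad w\colon v_2\to v_3,\qquad
c\colon v_2\to v_1,\qquad d\colon v_1\to v_4.
\end{gather*}
Let $Z$ consist of the $34$ subpaths of $ab_s$, $xyb_s$, $b_sx$, $b_suw$,
$b_sa$ ($s=1,2$), $wy$ and $cda$, and let
\[
S=\{\,ab_1-xyb_1,\quad ab_2,\quad b_1x-b_1uw,\quad b_2x,\quad
wy-cda\,\}.
\]
Then $\Gamma=\Lambda(Z,S)$ has dimension $29$ and $J(\Gamma)^4=0$. For the
ordering $(v_1,\dots,v_5)$, bases of $\Gamma_iv_i$ and $v_i\Gamma_i$ are
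as follows.
\[
\begin{array}{c|l|l}
i&\Gamma_iv_i&v_i\Gamma_i\\ \hline
1&v_1,\ c&v_1,\ d,\ da\\
2&v_2,\ u,\ b_1u,\ b_2u&v_2,\ w\\
3&v_3,\ x&v_3,\ y,\ yb_1,\ yb_2\\
4&v_4,\ b_1,\ b_2&v_4,\ a\\
5&v_5&v_5
\end{array}
\]
Since $6+8+8+6+1=29$, this is a heredity ordering. It is the only one, by
the remark after Lemma~\ref{lem-count}. Indeed, the cycle $b_1a$ at $v_5$
is non-zero in $\Gamma_i$ for $i\le4$, and the cycle $xyb_1$ at $v_4$ is
non-zero in $\Gamma_i$ for $i\le3$. In $\Gamma_1$ the zero products
$u\cdot c$ and $uw\cdot y$ of non-zero elements rule out $v_2$ and $v_3$.
In $\Gamma_2$ the zero product $w\cdot y$ rules out $v_3$.

Now take any presentation of $\Gamma$. After rescaling, its arrows are
$y,u,w,c,d$, a basis $b_1',b_2'$ of $B=Kb_1\oplus Kb_2$, and
\[
a'=a+\lambda xy,\qquad x'=x+\mu uw\qquad(\lambda,\mu\in K).
\]
Let $\pi$ be the projection of $B$ onto $Kb_1$ along $Kb_2$. Since $uwy=0$
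and $dx=0$ in $\Gamma$, we have for all $b\in B$
\begin{equation}\label{eq-rel}
a'b=x'y\,(\pi+\lambda)(b),\qquad bx'=(\pi+\mu)(b)\,uw,\qquad wy=cda'.
\end{equation}
Suppose that $\Gamma_{Mon}$ is quasi-hereditary for an admissible order
$\succ$ on the paths in these arrows. Lemma~\ref{lem-forced} applies to
$a'b_s'$, $b_s'x'$ and $wy$, which vanish in $\Gamma_4$, $\Gamma_3$ and
$\Gamma_2$ respectively. The only other paths of positive length which are
parallel to these and non-zero in $\Gamma$ are $x'yb_s'$, $b_s'uw$ and
$cda'$. They are linearly independent, so they must all be normal. Thus
\eqref{eq-rel} gives the expansions in Lemma~\ref{lem-forced}, and in
particular $wy\succ cda'$.

The map $\pi+\lambda$ has two distinct eigenvalues, so it is not
nilpotent. Hence there are $r,s$ such that $b_r'\succeq b_s'$ and $b_r'$
occurs in $(\pi+\lambda)(b_s')$. Then
$a'b_s'\succ x'yb_r'\succeq x'yb_s'$, and therefore $a'\succ x'y$. In the
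same way $x'\succ uw$. Altogether
\[
a'\succ x'y\succ uwy\succ ucda'.
\]
This is impossible, because $a'$ is a subpath of $ucda'$.

\smallskip
\emph{The algebra $\Gamma'$.} Take vertices $v_1,v_2,v_3$ and arrows
\[
a_1,a_2\colon v_2\to v_3,\qquad b_1,b_2\colon v_3\to v_2,\qquad
c\colon v_3\to v_1,\qquad d\colon v_1\to v_3 .
\]
Let $Z$ consist of the $30$ subpaths of the paths $a_ib_j$, $b_ja_i$ and
$a_icdb_j$, and let
\[
S=\{\,a_1b_1-a_1cdb_1,\quad a_1b_2-a_2cdb_1,\quad a_2b_1-a_1cdb_2,\quad
a_2b_2\,\}.
\]
Then $\Gamma'=\Lambda(Z,S)$ has dimension $26$. For $(v_1,v_2,v_3)$ the
pairs $(l_i,r_i)$ are $(4,4)$, $(3,3)$ and $(1,1)$, so this is a heredity
ordering. It is the only one, since the cycle $a_1cdb_1$ at $v_2$ is
non-zero in $\Gamma'_1$, and the cycle $b_1a_1$ at $v_3$ is non-zero in
$\Gamma'_1$ and $\Gamma'_2$.

Put $A=Ka_1\oplus Ka_2$ and $B=Kb_1\oplus Kb_2$, and define
$\iota\colon A\otimes B\to\Gamma'$ by $\iota(a\otimes b)=acdb$. The
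relations in $S$ say that $ab=\iota\varphi(a\otimes b)$, where, in terms
of matrix units,
\[
\varphi=E_{11}\otimes E_{11}+E_{12}\otimes E_{21}+E_{21}\otimes E_{12}
\in\End A\otimes\End B .
\]
The image of $\varphi$ in $(\End A/K1)\otimes(\End B/K1)$ is a tensor of
rank three.

After rescaling, the arrows of any presentation are $c$, $d$ and
\[
a_i'=\alpha_i+X(\alpha_i)cd,\qquad b_j'=\beta_j+cd\,Y(\beta_j),
\]
where $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ are bases of $A$ and $B$,
$X\in\End A$ and $Y\in\End B$. Since $dc=0$, we have
\[
a_i'b_j'=\iota\psi(\alpha_i\otimes\beta_j),\qquad
a_k'cdb_l'=\iota(\alpha_k\otimes\beta_l),\qquad\text{where }
\psi=\varphi+X\otimes1+1\otimes Y .
\]
Suppose that $\Gamma'_{Mon}$ is quasi-hereditary for an admissible order,
and number the arrows so that $a_1'\succ a_2'$ and $b_1'\succ b_2'$.
Lemma~\ref{lem-forced} applies to the paths $a_i'b_j'$. The only other
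cycles of positive length at $v_2$ which are non-zero in $\Gamma'$ are the
four linearly independent paths $a_k'cdb_l'$, so these are normal. Hence,
if $\alpha_k\otimes\beta_l$ occurs in $\psi(\alpha_i\otimes\beta_j)$, then
\[
a_i'b_j'\succ a_k'cdb_l'\succeq a_k'b_l',
\]
where the second step uses $cdb_l'\succeq b_l'$. This forces $(i,k)=(1,2)$
or $(j,l)=(1,2)$. So $\psi=F\otimes G'+F'\otimes G$ for some $F'$ and
$G'$, where $F$ and $G$ are the matrix units sending $\alpha_1$ to
$\alpha_2$ and $\beta_1$ to $\beta_2$. Thus $\psi$ has rank at most two.
But $\psi$ and $\varphi$ have the same image in
$(\End A/K1)\otimes(\End B/K1)$, a contradiction.
\end{proof}

The obstruction disappears if redundant arrows are allowed. The proof uses
the familiar product bases of quasi-hereditary algebras; compare
\cite{KM}.

\begin{proposition}
Let $\Lambda=KQ/I$ be quasi-hereditary. Then $\Lambda\cong KQ'/I'$, where
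$Q'$ has the same vertices as $Q$ and $I'$ is not necessarily admissible,
in such a way that the associated monomial algebra for a
length-lexicographic order is quadratic and quasi-hereditary.
\end{proposition}

\begin{proof}
Fix a heredity ordering. Choose
$X_i\subseteq\bigcup_{j>i}v_j\Lambda v_i$ and
$Y_i\subseteq\bigcup_{j>i}v_i\Lambda v_j$ so that $X_i\cup\{v_i\}$ and
$Y_i\cup\{v_i\}$ give bases of $\Lambda_iv_i$ and $v_i\Lambda_i$. The
products $xy$ with $x\in X_i\cup\{v_i\}$, $y\in Y_i\cup\{v_i\}$ and
$1\le i\le n$ form a basis of $\Lambda$. Let $Q'$ have the elements of all
$X_i$ and $Y_i$ as arrows, and let $I'$ be the kernel of
$KQ'\to\Lambda$. Our basis consists of the vertices, the arrows, and the
paths of length two whose middle vertex is earlier than both ends. Let
$\cT'$ be the set of all other paths of length two.

Use a left length-lexicographic order in which arrows with later end
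vertex are larger. Each $t\in\cT'$ is then larger than all basis paths
parallel to it, so $t\in\tip(I')$. Every path outside the basis contains
an element of $\cT'$, and comparing dimensions gives
$I'_{Mon}=\langle\cT'\rangle$. Now apply Proposition~\ref{prop-mono}.
\end{proof}

\section{The complexity of quasi-heredity}

For a monomial algebra, a heredity ordering can be found greedily:
repeatedly delete a vertex which is not properly internal to any remaining
path of $\cT$, together with the paths of $\cT$ that visit it. If this
stops at a non-empty set of vertices, then in any ordering the earliest
vertex of that set violates Proposition~\ref{prop-mono}. In this section
we show that the general problem is much harder. We fix $K$ to be
$\mathbb Q$ or a finite field, and an algebra $KQ/I$ is given by its
multiplication table in a basis containing the vertices.

\begin{theorem}\label{thm-np}
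Deciding whether $KQ/I$ is quasi-hereditary is NP-complete. It remains
NP-hard for each of the following classes:
\begin{enumerate}
\item Koszul algebras of global dimension at most three;
\item Koszul algebras with radical cube zero.
\end{enumerate}
\end{theorem}

Both bounds are optimal unless $\mathrm P=\mathrm{NP}$. Algebras of global
dimension at most two are always quasi-hereditary \cite[Theorem 2]{DR},
and algebras with radical square zero are monomial.

We first translate Theorem~\ref{thm-main} for a special class of
relations. Let $\cG$ be a set of relations, each a sum of parallel paths
of length two with distinct middle vertices. Call a relation \emph{long}
if it has more than one term.

\begin{lemma}\label{lem-quad}
Suppose that $I=\langle\cG\rangle$ is admissible and that
\begin{enumerate}
\item[(a)] no arrow occurs twice among the terms of the long relations,
and none of these terms lies in $\cG$;
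\item[(b)] for each long relation $\sum_k\alpha_k\beta_k$ and each arrow
$\gamma$, either all or none of the $\gamma\alpha_k$ lie in $\cG$, and
either all or none of the $\beta_k\gamma$ lie in $\cG$.
\end{enumerate}
Then $\cG$ is a \grb basis of $I$ for every admissible order. Moreover,
$\sigma$ is a heredity ordering for $KQ/I$ if and only if every relation
in $\cG$ has a term whose middle vertex is later than at least one of its
two ends.
\end{lemma}

\begin{proof}
The tips of the relations are distinct paths of length two. Let
$\rho,\rho'\in\cG$ have overlapping tips $\alpha\beta$ and $\beta\gamma$.
By (a) they are not both long. By (b), every path occurring in
$\rho\gamma-\alpha\rho'$ contains a path belonging to $\cG$, so this
element reduces to zero. Hence $\cG$ is a \grb basis, by the diamond lemma
\cite{B,G}. Now use $\succ_\sigma^{\rm gr}$ for the length grading, which
gives the same $\cT$ as $\succ_\sigma$. The tip of each relation is the
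term with the latest middle vertex, and $\cT=\tip(\cG)$. So the claim is
condition (4) of Theorem~\ref{thm-main}.
\end{proof}

An algebra with a quadratic \grb basis is Koszul \cite{GH}. Its simple
modules have projective resolutions whose terms in degree $m\ge2$ have
their summands indexed by the paths of length $m$ in which every subpath
of length two is a tip \cite{AG}.

\begin{proof}[Proof of Theorem~\ref{thm-np}]
Given $\sigma$, the numbers $l_i$ and $r_i$ can be computed by Gaussian
elimination. So the problem is in NP by Lemma~\ref{lem-count}. The
algebras constructed below have bounded Loewy length, so their
multiplication tables can be computed in polynomial time. We write $v<v'$
if $v$ is earlier than $v'$.

(1) We reduce from the NP-complete problem of set splitting \cite{GJ}.
Here we are given a family of subsets $C\subseteq\{1,\dots,k\}$ with
$|C|\ge2$, and ask whether $1,\dots,k$ can be coloured red and blue so
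that every $C$ contains both colours. Take vertices $x,y,y'$ and
$s_i,s_i'$ for $1\le i\le k$. Take the following arrows, where those with
a subscript $C$ occur once for each pair $i\in C$:
\[
\begin{array}{llll}
a_i\colon x\to s_i,& f_{C,i}\colon x\to s_i,& g_{C,i}\colon s_i\to y,&
h\colon y\to x,\\[2pt]
a_i'\colon s_i'\to x,& f'_{C,i}\colon s_i'\to x,&
g'_{C,i}\colon y'\to s_i',& h'\colon x\to y'.
\end{array}
\]
Let $\cG$ consist of the relations
\[
a_i'a_i,\qquad \sum_{i\in C}f_{C,i}g_{C,i},\qquad g_{C,i}h,\qquad
\sum_{i\in C}g'_{C,i}f'_{C,i},\qquad h'g'_{C,i}.
\]
A path to which $y$ or $y'$ is properly internal lies in
$\langle\cG\rangle$, and all other paths have length at most four. So the
ideal is admissible, and conditions (a) and (b) are clear. The longest
paths in which every subpath of length two is a tip have the form $fgh$ or
$h'g'f'$. Thus the algebra is Koszul of global dimension at most three.

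Suppose there is a heredity ordering. Colour $i$ red if $x<s_i$, and blue
otherwise. Fix $C$. By Lemma~\ref{lem-quad}, there is $i\in C$ such that
$s_i$ is later than $x$ or $y$. If $y<x$, then $y<s_i$ as well, and the
relation $g_{C,i}h$ violates the lemma. So $x<y$, whence $x<s_i$ and $i$
is red. Symmetrically there is $j\in C$ with $x<s_j'$. The relation
$a_j'a_j$ then forces $s_j<x$, so $j$ is blue.

Conversely, suppose that every $C$ contains both colours. List the $s_i$
with $i$ blue and the $s_i'$ with $i$ red, then $x$, then the remaining
$s_i$ and $s_i'$, and finally $y$ and $y'$. This ordering satisfies the
condition of Lemma~\ref{lem-quad}.

(2) We reduce from 3-SAT \cite{GJ}. Take vertices $x,t,w$, and two
vertices $\ell,\bar\ell$ for the two literals of each variable. For each
clause $\ell_1\vee\ell_2\vee\ell_3$ take six new vertices $c_j,z_j$, with
$j\in\mathbb Z/3$. The arrows are
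\[
x\to\ell\to t\ \text{ for every literal }\ell,\qquad t\to w\to t,
\]
and, for each clause,
\[
c_j\to z_j\to c_{j+1},\qquad z_j\to\ell_j,\qquad c_1\to x .
\]
There are no multiple arrows, so we denote a path by its sequence of
vertices. Let $\cG$ consist of
\[
[x,\ell,t]+[x,\bar\ell,t],\qquad [c_j,z_j,\ell_j],\qquad [\ell,t,w],
\]
together with all paths of length two whose middle vertex is $x$, $w$ or
some $c_j$. Every path of length three contains a path in $\cG$. This is
clear if its middle arrow is incident with $x$, $w$ or some $c_j$.
Otherwise that arrow is $z_j\to\ell_j$ or $\ell\to t$, and the path
contains $[c_j,z_j,\ell_j]$ or $[\ell,t,w]$. Conditions (a) and (b) hold,
so the algebra is Koszul with radical cube zero.

Suppose there is a heredity ordering, and apply Lemma~\ref{lem-quad}. The
relation $[t,w,t]$ gives $t<w$, and then $[\ell,t,w]$ gives $\ell<t$ for
all $\ell$. By the long relations, at least one of each pair
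$\ell,\bar\ell$ is later than $x$. So there is an assignment making all
literals earlier than $x$ true. Fix a clause. Taking $\ell$ later than $x$
in $[c_1,x,\ell]$ gives $c_1<x$. Because of the relations
$[z_{j-1},c_j,z_j]$, the earliest of the six vertices of the clause is
some $z_j$. Then $[c_j,z_j,\ell_j]$ gives $\ell_j<z_j<c_1<x$, so the
clause is satisfied.

Conversely, take a satisfying assignment. List the true literals first.
Then, for each clause, choose $j$ with $\ell_j$ true and list
$z_j,c_{j+1},z_{j+1},c_{j+2},z_{j+2},c_j$. Finish with $x$, the false
literals, $t$ and $w$, in this order. The condition of
Lemma~\ref{lem-quad} holds for every relation, so the algebra is
quasi-hereditary.
\end{proof}

\begin{remark}
The algebras in this proof are graded. By Theorem~\ref{thm-adm}(1), it is
therefore also NP-hard to decide whether there is an admissible order for
which the sufficient criterion of \cite{GS} applies.
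\end{remark}

\end{document}
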